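\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\m{\mathfrak m}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Strichartz estimates on slowly opening ends]
{Sharp Strichartz estimates for slowly opening ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the loss of derivatives in local in time Strichartz estimates
for the Schr\"odinger equation on $d$-dimensional manifolds with a
rotationally symmetric end of radius $r^a$, $0<a\leq1$. For admissible pairs
with $p\geq q$, the critical Sobolev exponent is $(1-a)(d-2)/(dp)$. This is
true on the end whatever the geometry of the compact part, and on the whole
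manifold in the absence of trapping. In particular the paraboloid, which has
bounded geometry and no trapped geodesic, loses derivatives as soon as
$d\geq3$. The proof combines local smoothing with decoupling at two different
time scales.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $(M,g)$ be a complete Riemannian manifold of dimension $d\geq2$ and let
$P=-\Delta_g$. We are interested in the values of $\gamma\geq0$ for which the
solution $e^{-itP}u_0$ of the Schr\"odinger equation obeys
\begin{equation}\label{Str}
\|e^{-itP}u_0\|_{L^p([0,T];L^q(M))}\leq C\|u_0\|_{H^\gamma(M)},
\end{equation}
where $\|u_0\|_{H^\gamma}=\|(1+P)^{\gamma/2}u_0\|_{L^2}$ and $(p,q)$ is
admissible, that is
\begin{equation}\label{adm}
\frac2p+\frac dq=\frac d2,\qquad p\geq2,\quad q<\infty .
\end{equation}
On $\R^d$ one can take $\gamma=0$ (see \cite{KT}). On a closed manifold, Burq,
G\'erard and Tzvetkov \cite{BGT} obtained $\gamma=1/p$. Their argument is
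local, and it gives any $\gamma>1/p$ whenever $M$ has bounded geometry.

The problem of proving (\ref{Str}) with $\gamma=0$ on non trapping manifolds
is raised in general terms in \cite{HTW1}. It has been solved for ends which
open at least linearly, in the following classes: compact, short range and
long range perturbations of $\R^d$ \cite{ST,RZ,BT}, asymptotically conic
manifolds \cite{HTW2,Miz,HZ,BM}, and asymptotically hyperbolic manifolds
\cite{Bo1}. In all these cases the end produces no loss. At the other extreme,
shrinking ends do produce losses \cite{Bo2}, but they do not have bounded
geometry.

Here we treat the ends which lie between the cylinder and the cone. The basic
example is the paraboloid $\{x_{d+1}=|x|^2\}\subset\R^{d+1}$. For such ends,
Banica and Duyckaerts \cite{BD07} proved weighted estimates for radial
solutions, and left the non radial case open. For general solutions we are not
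aware of any estimate better than the one of \cite{BGT}, nor of any example
showing that a loss occurs.

We assume that, outside a compact set which we denote by $\{r\leq r_0\}$,
$r_0\geq1$, the manifold is $(r_0,\infty)\times\Sp^{d-1}$ with
\begin{equation}\label{H1}
g=dr^2+f(r)^2g_{\Sp^{d-1}},
\end{equation}
where $f$ is smooth and positive on $[r_0,\infty)$ and
\begin{equation}\label{H2}
f'(r)\geq c\,\frac{f(r)}r,\qquad |f^{(j)}(r)|\leq C_j\,\frac{f(r)}{r^j},
\quad j\geq1,
\end{equation}
with $c>0$. Then $M$ has bounded geometry. We set
\[
a=\liminf_{r\to\infty}\frac{\log f(r)}{\log r}>0,\qquad
\sigma(p)=(1-a)\,\frac{d-2}{dp},
\]
and we suppose that $a\leq1$.

\begin{theorem}\label{thm1}
Assume (\ref{H1}) and (\ref{H2}). Let $(p,q)$ be admissible, $r_1>r_0$ and
$T>0$, and consider the inequality
\begin{equation}\label{ext}
\|e^{-itP}u_0\|_{L^p([0,T];L^q(r\geq r_1))}\leq C\|u_0\|_{H^\gamma(M)},
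\qquad u_0\in H^\gamma(M).
\end{equation}
\begin{itemize}
\item[(i)] If $p\geq q$, then (\ref{ext}) holds for every $\gamma>\sigma(p)$.
If $p<q$, it holds for every $\gamma>(1-a)(\frac2p-\frac12)$.
\item[(ii)] For every admissible pair, (\ref{ext}) fails if
$0\leq\gamma<\sigma(p)$. If $d\geq3$ and $p<\infty$, it can hold with
$\gamma=0$ only if $\inf f(r)/r>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The range $p\geq q$ contains the classical space-time norm $L^{2(d+2)/d}$. In
this range the critical exponent is exactly $\sigma(p)$. We do not decide
whether $\gamma=\sigma(p)$ is allowed. For $p<q$ our upper and lower bounds do
not meet when $a<1$, although the upper bound is then smaller than $1/p$.
\end{remark}

No assumption is made in Theorem~\ref{thm1} on the metric or the topology of
the compact part. To control this part as well, we ask that $M$ be non
trapping, which means that no geodesic ray stays in a compact set.

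\begin{theorem}\label{thm2}
Assume (\ref{H1}), (\ref{H2}) and that $M$ is non trapping. Then the
statements (i) and (ii) of Theorem~\ref{thm1} are true for the estimate
(\ref{Str}) on the whole of $M$.
\end{theorem}

\begin{remark}
The convex hypersurfaces $x_{d+1}=(1+|x|^2)^{1/(2a)}$, $0<a<1$, satisfy the
assumptions of Theorem~\ref{thm2}. So does the paraboloid, with $a=1/2$. On
the three dimensional paraboloid the critical exponent for the $L^{10/3}$ norm
is $1/20$, whereas \cite{BGT} gives $3/10$. On the two dimensional one, the
$L^4$ estimate holds for all $\gamma>0$, whereas \cite{BGT} gives $1/4$.
\end{remark}

Let us describe the mechanism and the proof. A wave of frequency $\lambda$
reaches $r\approx\lambda$ in unit time, and it can wind
$N=\lambda/f(\lambda)$ times around the end while it stays there. Each turn
satisfies the Euclidean estimate, and adding the turns would cost $N^{1/p}$.
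The curvature of the sphere refocuses the wave in $d-2$ directions, but not in
the radial direction or in the direction of rotation. This is why the true
cost is $N^{(d-2)/(dp)}$. The extremal solutions are built from highest weight
spherical harmonics, which also appear in the study of degenerate trapping by
Christianson \cite{Ch}.

The difficulty is to exploit the dispersion in the direction of rotation,
since waves of different speeds catch up with each other. We use the
decoupling theorem of Bourgain and Demeter \cite{BD} twice. We first apply it
in dimension $d$ on the time scale of one turn, with a phase adapted to great
circles. Each of the resulting pieces is a superposition of waves on a surface
of revolution. We then unroll this surface and apply decoupling in dimension
two over all the turns at once. The estimates on annuli obtained in this way
are added by means of local smoothing, as in \cite{ST} and
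\cite[Section~6]{BT}.

Section~2 contains the decoupling inequality. The estimate on an annulus,
which is the main step, is proved in Section~3. We deduce part (i) of
Theorem~\ref{thm1} in Section~4 and prove part (ii) in Section~5.
Theorem~\ref{thm2} is proved in Section~6.

{\bf Notation.} We put $n=d-1$. The letter $\lambda$ denotes a large
parameter. We write $A\lessapprox B$ if
$A\leq C_\varepsilon\lambda^\varepsilon B$ for all $\varepsilon>0$. A term is
called negligible if it is $O(\lambda^{-L})$ for all $L$, relative to the norm
of the data. Fixed powers of $\lambda$ do not affect negligible terms.

\section{Decoupling for Schr\"odinger phases}

We use \cite[Theorem~1.1]{BD} and its subcritical version, stated just after
it, in the following form. Let $2\leq q\leq2(m+2)/m$, let $Q$ be a positive
definite quadratic form on $\R^m$, and let $1\leq D\leq K$. Let $\tau$ run
over non overlapping cubes of side $1/K$ in a fixed bounded set. If the
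Fourier transform of $G_\tau\in L^q(\R^{1+m})$ is supported within distance
$DK^{-2}$ of $\{(-Q(w),w):w\in\tau\}$, then
\begin{equation}\label{BD}
\Big\|\sum_\tau G_\tau\Big\|_{L^q}\leq C_\varepsilon K^\varepsilon D^{C}
\Big(\sum_\tau\|G_\tau\|_{L^q}^2\Big)^{1/2}.
\end{equation}
To pass from \cite{BD} to (\ref{BD}), take caps of thickness comparable to
$DK^{-2}$. Split the cubes into $O(D^m)$ families in such a way that no cap
meets the spectra of two functions of the same family. By a linear change of
variables, the constant is uniform when the eigenvalues of $Q$ stay in a
compact subset of $(0,\infty)$.

Let now $B\subset\R^{1+m}$ be a ball of radius comparable to one, with
variable $z=(t,X)$, and let $\mathcal V\subset\R^m$ be a bounded box. We
consider real phases $\Phi(z,v)$ on $B\times\mathcal V$ such that
\begin{gather}
|\partial_z^\alpha\partial_v^\beta\Phi|\leq C_{\alpha\beta}
\quad(|\alpha|\geq1),\qquad
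|\det\partial_X\partial_v\Phi|\geq c,\label{P1}\\
\partial_t\Phi+\mathfrak p(z,\partial_X\Phi)=0.\label{P2}
\end{gather}
Here $\mathfrak p(z,\cdot)$ is a uniformly positive definite quadratic form
whose coefficients are bounded in $C^\infty$. Let $\m$ be a finite complex
measure on a set $Z$ and let $v:Z\to\mathcal V$ be measurable. Let
$b(z,\zeta)$ be measurable in $\zeta\in Z$, supported in $z\in\frac12B$, with
$|\partial_z^\alpha b|\leq C_\alpha$. For $E\subset\R^m$ we set
\[
F_E(z)=\int_{v(\zeta)\in E}e^{i\Phi(z,v(\zeta))/h}\,b(z,\zeta)\,d\m(\zeta).
\]

\begin{proposition}\label{dec}
Let $2\leq q\leq2(m+2)/m$ and $\lambda^{-C}\leq h\leq1$. If $\tau$ runs over
the dyadic cubes of a given side comparable to $h^{1/2}$, then
\begin{equation}\label{decineq}
\|F_{\mathcal V}\|_{L^q}\lessapprox
\Big(\sum_\tau\|F_\tau\|_{L^q}^2\Big)^{1/2}+O(\lambda^{-\infty})|\m|(Z).
\end{equation}
The constants depend only on the bounds listed above.
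\end{proposition}

Inequalities of this type are known \cite{BHS,ILX,Sch}, and the method of
freezing the coefficients at each scale comes from \cite{PS,BHS}. We give a
proof because we need uniformity in the phase, and amplitudes with no
regularity in $\zeta$.

We shall repeatedly use the following remark. Let $(\chi_j)$ be a non negative
partition of unity with bounded overlap, of which at most $\lambda^C$ elements
are involved. Then $\sum_j\|\chi_jF\|_{L^q}^q\approx\|F\|_{L^q}^q$. Since
$q\geq2$, Minkowski's inequality shows that decoupling inequalities for the
functions $\chi_jF_{\mathcal V}$, with the same cubes $\tau$, add up to one
for $F_{\mathcal V}$.

\begin{proof}
Absorbing the value of $\Phi$ at the center of $B$ into $\m$, we may assume
that all derivatives of $\Phi$ are bounded. By the remark, we may also assume
that $b$ has small support. Then, for each $v_0$,
\[
z\mapsto(t,Y),\qquad Y=\partial_v\Phi(z,v_0),
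\]
is a change of coordinates near this support, with uniform bounds.

Fix a small $\eta>0$, a power of two $K\approx\lambda^\eta$, and $D=K^\eta$.
Let $\tau$ be a dyadic cube of side $\delta$, with
$K^2h^{1/2}\leq\delta\leq K^{-2}$. We claim that, up to a negligible term,
\begin{equation}\label{onestep}
\|F_\tau\|_{L^q}\leq C_\eta K^{C\eta}
\Big(\sum_{\tau'\subset\tau}\|F_{\tau'}\|_{L^q}^2\Big)^{1/2},
\end{equation}
where the cubes $\tau'$ have side $\delta/K$. This is enough. Indeed, we
iterate (\ref{onestep}) $O(1/\eta)$ times, at a total cost
$C_\eta\lambda^{C\eta}$. The scales above $K^{-2}$ and below $K^2h^{1/2}$ are
handled by the Cauchy--Schwarz inequality, at a cost $K^C$. Finally $\eta$ is
arbitrary.

To prove (\ref{onestep}), pick $v_0\in\tau\cap\mathcal V$ and work in the
coordinates $(t,Y)$. With $u=v-v_0$,
\[
\Psi:=\Phi(z,v)-\Phi(z,v_0)=Y\cdot u+\mathcal R(t,Y,u),
\]
where $\mathcal R$ and all its derivatives in $(t,Y)$ are $O(|u|^2)$. Put
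$\xi=\partial_X\Phi(z,v)$ and $\xi_0=\partial_X\Phi(z,v_0)$. Differentiating
(\ref{P2}) in $v$, we see that the time derivative at fixed $Y$ is
$\partial_t+\partial_\xi\mathfrak p(z,\xi_0)\cdot\partial_X$. As
$\mathfrak p$ is quadratic, this gives
\[
\partial_t\mathcal R=-\mathfrak p(z,\xi-\xi_0)=-Q_{t,Y}(u)+O(|u|^3),
\]
where $Q_{t,Y}$ is smooth in $(t,Y)$ and uniformly positive definite by
(\ref{P1}).

Let $\ell=K^2h/\delta^2$, so that $\ell\leq K^{-2}$. Localize by a smooth
cutoff $\chi$ to a box
\[
t=t_1+\ell\tilde t,\qquad Y=Y_1+\ell\delta\tilde Y,\qquad
|\tilde t|,|\tilde Y|\lesssim1 .
\]
With $w=u/\delta$ and $Q=Q_{t_1,Y_1}$, we have
\[
\Psi/h=c(v)+K^2\big(\tilde Y\cdot w-\tilde tQ(w)\big)+E,
\]
and all derivatives of $E$ of positive order in $(\tilde t,\tilde Y)$ are
$O(K^2(\ell+\delta))=O(1)$. Hence $\chi be^{iE}$ is bounded in $C_0^\infty$ in
the new variables, uniformly in $\zeta$. It follows that, up to a negligible
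error in $L^q$, the function $\chi e^{-i\Phi(\cdot,v_0)/h}F_{\tau'}$ has its
spectrum within distance $D$ of
\[
\{K^2(-Q(w),w):w\in(\tau'-v_0)/\delta\}.
\]
After a dilation by $K^2$, (\ref{BD}) gives (\ref{onestep}) on the box. We
conclude by summing over the boxes.
\end{proof}

\section{The estimate on an annulus}

\subsection{A model operator}
Let $1\leq\rho\leq R\leq\lambda$ and set
\[
h_0=\frac1{\lambda R},\qquad N=\frac R\rho,\qquad
\Lambda=\frac{\lambda\rho^2}R .
\]
We record that
\begin{equation}\label{ident}
1\leq\Lambda\leq\lambda\rho,\qquad
h_0^{-1/2}\Lambda^{1/2}=\lambda\rho,\qquad Nh_0=(\lambda\rho)^{-1}.
\end{equation}
Let $W$ and $V$ be real functions on $\R$, bounded with all their derivatives,
with $W\geq c$. On $L^2(\R_x\times\Sp^n_y)$ consider
\[
H=h_0^2D_x^2+\frac{W(x)}{(\lambda\rho)^2}
\Big(-\Delta_{\Sp^n}+\frac{(n-1)^2}4\Big)+h_0V(x),
\qquad U(t)=e^{-itH/h_0}.
\]
On spherical harmonics of degree $k$, $H$ acts as
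$h_0^2D_x^2+\kappa_k^2W+h_0V$, where
\[
\nu_k=k+\frac{n-1}2,\qquad \kappa_k=\frac{\nu_k}{\lambda\rho}.
\]

This operator describes $P$ on an annulus. Let $r_*\geq R$ with $r_*>2r_0$,
let $\rho=f(r_*)$, and write $r=r_*+Rx$, $|x|\leq1/2$. The isometry
\begin{equation}\label{iso}
u\longmapsto(Rf^n)^{1/2}u
\end{equation}
turns $\lambda^{-2}P$ into $H$ on this set, with
\[
W=\frac{\rho^2}{f^2},\qquad
V=\frac R\lambda\Big(\frac{(f^{n/2})''}{f^{n/2}}-\frac{(n-1)^2}{4f^2}\Big).
\]
By (\ref{H2}), these functions extend to $\R$ with uniform bounds. The model
time $t$ corresponds to the time $tR/\lambda$ on $M$.

Let $\Pi$ be the orthogonal projection on the functions with
$|h_0D_x|\leq1$ and $\kappa_k\leq1$. In the rest of this section
\[
q=\frac{2(d+2)}d,\qquad \theta=\frac12-\frac1q=\frac2{dq}.
\]

\begin{proposition}\label{model}
There exists $t_0>0$, depending only on the bounds on $W$ and $V$, such that
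\[
\|U(t)\Pi v_0\|_{L^q([0,t_0]\times[-1,1]\times\Sp^n)}
\lessapprox(\lambda\rho)^{1/q}\|v_0\|_{L^2}.
\]
\end{proposition}

We begin with the WKB construction in the variable $x$ (see
\cite[Chapter~10]{Zw}). For $t_0$ small, $|t|\leq4t_0$ and bounded
$(\xi,\kappa)$, the problem
\[
\partial_t\phi+(\partial_x\phi)^2+\kappa^2W=0,\qquad \phi|_{t=0}=x\xi,
\]
has a solution which is smooth in $\kappa^2$. It is the free phase when
$\kappa=0$, so that
\begin{equation}\label{phase}
\phi(t,x;\xi,\kappa)=x\xi-t\xi^2+\kappa^2\phi_1(t,x;\xi,\kappa^2),
\end{equation}
where $\phi_1=O(t)$ has bounded derivatives. There are amplitudes
$A_k(t,x,\xi)$, equal to $1$ at $t=0$ and with uniformly bounded derivatives,
such that the operators
\[
T_kg(t,x)=(2\pi h_0)^{-1/2}\int
e^{i\phi(t,x;\xi,\kappa_k)/h_0}A_k(t,x,\xi)\,g(\xi)\,d\xi
\]
have the following property. Let $g_k(\xi,y)$ be the semiclassical Fourier
transform in $x$ of the component of degree $k$ of $\Pi v_0$. Then
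$\sum_kT_kg_k$ solves $ih_0\partial_tv=Hv$, and equals $U(t)\Pi v_0$, up to
errors which are negligible in every Sobolev space. Moreover
\begin{equation}\label{Tk}
\|T_kg(t)\|_{L^2_x}\lesssim\|g\|_{L^2},\qquad
\|T_kg\|_{L^\infty}\lesssim h_0^{-1/2}|\supp g|^{1/2}\|g\|_{L^2}.
\end{equation}

In the variable $y$ we use an exact form of Sogge's reproducing formula
(compare \cite[Chapter~5]{So}).

\begin{lemma}\label{repro}
Fix a non zero $\beta\in C_0^\infty((\pi/4,3\pi/4))$ with $\beta\geq0$. For
$k$ large there is a constant $c_k$, with $|c_k|\approx k^{(n-1)/2}$, such that
every spherical harmonic $e$ of degree $k$ satisfies
\[
e(y)=c_k\int_{\Sp^n}e^{i\nu_kd(y,y_1)}\beta(d(y,y_1))\,e(y_1)\,dy_1 .
\]
\end{lemma}

\begin{proof}
By the Funk--Hecke formula, the integral equals $e(y)$ times a fixed multiple
of
\[
\int e^{i\nu_k\varrho}\beta(\varrho)\,Z_k(\varrho)
(\sin\varrho)^{n-1}d\varrho,
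\]
where $Z_k$ is the zonal harmonic with $Z_k(0)=1$. On $\supp\beta$, Darboux's
formula \cite[Theorem~8.21.8]{Sz} gives
\[
Z_k(\varrho)=z_k(\sin\varrho)^{-\frac{n-1}2}
\Big(\cos\Big(\nu_k\varrho-\frac{(n-1)\pi}4\Big)+O(k^{-1})\Big),
\qquad z_k\approx k^{-\frac{n-1}2}.
\]
One of the two exponentials in the cosine cancels the oscillation and gives a
non zero constant. The other contributes $O(k^{-1})$.
\end{proof}

\subsection{Proof of Proposition~\ref{model}}
We include in $A_k$ a cutoff to $|t|\leq2t_0$, $|x|\leq2$, and we estimate
$\sum_kT_kg_k$. A decoupling inequality reduces the problem to data supported
in a single cube, because the squares of the $L^2$ norms of the data add up.
We also use that a function with $L^2$ norm $O(1)$ and $L^\infty$ norm $O(S)$
has $L^q$ norm $O(S^{2\theta})$. By (\ref{ident}), the bound we aim at is
\begin{equation}\label{target}
(\lambda\rho)^{1/q}=S_*^{2\theta},\qquad
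S_*=(\lambda\rho)^{d/4}=h_0^{-1/4}\Lambda^{1/4}(\lambda\rho)^{(n-1)/4}
\geq h_0^{-1/4}\Lambda^{n/4}.
\end{equation}

\medskip
\noindent{\bf Step 1. Localization of the radial frequency.}
Let $\mu_0$ be a dyadic number comparable to $C_1h_0^{1/2}$, with $C_1$ a large
constant. We split the sum over $k$ into $O(\log\lambda)$ blocks. The lowest
block is $\kappa_k\leq\mu:=\mu_0$. The others are $\mu/2<\kappa_k\leq\mu$, with
$\mu$ dyadic and $\mu_0<\mu\leq1$. It suffices to treat one block.

Fix $y$ and localize $(t,x)$ to squares of side $h_0/\mu^2$. Rescale such a
square to unit size. By (\ref{phase}), the phase becomes $(X\xi-t\xi^2)/\mu^2$,
plus a term independent of $(t,X)$, plus a term with bounded derivatives in
$(t,X)$ which we put in the amplitude. Apply Proposition~\ref{dec} with $m=1$,
$h=\mu^2$, $\zeta=(\xi,k)$ and $v=\xi$. Sum over the squares and integrate in
$y$, using Minkowski's inequality. We may thus assume that $\xi$ lies in an
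interval $[\xi_0,\xi_0+\mu]$.

In the lowest block, $\nu_k\lesssim\Lambda^{1/2}$. We use (\ref{Tk}) and the
bound $\|e\|_{L^\infty}\lesssim\langle k\rangle^{(n-1)/2}\|e\|_{L^2}$ for
harmonics of degree $k$. For normalized data, the $L^2_{x,y}$ norm is $O(1)$
and the $L^\infty$ norm is $O(h_0^{-1/4}\Lambda^{n/4})$. This block is
therefore settled by (\ref{target}).

\medskip
\noindent{\bf Step 2. A phase adapted to great circles.}
In the other blocks $\nu_k\gtrsim C_1\Lambda^{1/2}$, so Lemma~\ref{repro}
applies. We set
\[
h=\frac1{\mu\lambda\rho},\qquad N_\mu=\mu N,\qquad\text{so that}\qquad
\frac{N_\mu}h=\frac{\mu^2}{h_0}.
\]
Localize $y$ to a small ball around a point $y_0$. In Lemma~\ref{repro}, write
$y_1=\exp_{y_0}(\varrho\omega)$ and restrict $\omega\in\Sp^{n-1}$ to a small
coordinate box. We freeze $\varrho$, and integrate over it at the end by the
Minkowski and Cauchy--Schwarz inequalities. We are reduced to proving
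$\|F\|_{L^q}\lessapprox S_*^{2\theta}$ for
\begin{equation}\label{F}
F(t,x,y)=h^{-\frac{n-1}2}\sum_k\int e^{i\nu_k\psi(y,\omega)}\,b(y,\omega)\,
T_k[G(\cdot,k,\omega)](t,x)\,d\omega ,
\end{equation}
where $\sum_k\iint|G|^2d\xi\,d\omega\leq1$. Here $b$ is smooth and compactly
supported in $y$, and $\psi(y,\omega)=d(y,\exp_{y_0}(\varrho\omega))$. If $d=2$,
then $\omega$ takes two values and is simply omitted from what follows.

We have $|\nabla_y\psi|=1$ and $\nabla_y\psi(y_0,\omega)=-\omega$. Hence, for
$y$ close to $y_0$ and $\kappa'\in[1/2,1]$, the map
\begin{equation}\label{diffeo}
(\kappa',\omega)\longmapsto\kappa'\,d_y\psi(y,\omega)
\end{equation}
is a bi-Lipschitz diffeomorphism onto its image. Integrating by parts in $y$,
we find that the scalar product of $e^{i\nu_k\psi}b(\cdot,\omega)$ with
$e^{i\nu_{k'}\psi}b(\cdot,\omega')$ is
$O((1+|k-k'|+|\omega-\omega'|/h)^{-L})$ for all $L$. Schur's test and
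(\ref{Tk}) then give
\begin{equation}\label{L2}
\|F(t)\|_{L^2_{x,y}}\lesssim1 .
\end{equation}

Next we pass to the moving frame
\[
x=2t\xi_0+\mu x',\qquad \xi=\xi_0+\mu\xi',\qquad \kappa=\mu\kappa'.
\]
Then $\phi=x\xi_0-t\xi_0^2+\mu^2\tilde\phi$, where
\[
\tilde\phi(t,x';\xi',\kappa')=x'\xi'-t\xi'^2
+\kappa'^2\phi_1(t,x;\xi,\kappa^2).
\]
This phase has bounded derivatives of positive order in $(t,x')$. It satisfies
$\partial_{x'}\partial_{\xi'}\tilde\phi=1+O(t_0)$ and
\begin{equation}\label{HJ}
\partial_t\tilde\phi+(\partial_{x'}\tilde\phi)^2
+\kappa'^2\,W(2t\xi_0+\mu x')=0 .
\end{equation}
Since $\nu_k=\kappa'/h$, the total phase in (\ref{F}) is
\begin{equation}\label{total}
h^{-1}\big(N_\mu\tilde\phi(t,x';\xi',\kappa')+\kappa'\psi(y,\omega)\big),
\end{equation}
up to a term which does not depend on $(\xi,k,\omega)$.

\medskip
\noindent{\bf Step 3. Decoupling over one turn.}
Put $N_+=\max(N_\mu,1)$, $N_-=\min(N_\mu,1)$ and $\hbar=h/N_-\leq1$. Localize
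to boxes
\[
(t,x')=z_1+z/N_+,\qquad y=y_2+N_-\tilde y,\qquad |z|,|\tilde y|\leq c .
\]
On such a box, (\ref{total}) equals $\Phi/\hbar$ with
\[
\Phi=N_+\,\tilde\phi(z_1+z/N_+;\xi',\kappa')
+N_-^{-1}\kappa'\,\psi(y_2+N_-\tilde y,\omega).
\]
The derivative bounds in (\ref{P1}) hold uniformly. The mixed Hessian with
respect to $v=(\xi',\kappa',\omega)$ is block triangular, and it is invertible
by (\ref{diffeo}). By (\ref{HJ}) and $|\nabla_y\psi|=1$, equation (\ref{P2})
holds with $\mathfrak p$ the dual form of $dx'^2+W^{-1}g_{\Sp^n}$.

We apply Proposition~\ref{dec} with $m=d$. The cubes in $v$ are the same for
all the boxes, so we can sum over the boxes. We may therefore assume that $G$
is supported where $(\xi',\kappa',\omega)$ lies in one cube of side comparable
to $\hbar^{1/2}$.

Suppose first that $N_\mu<1$, so that $\hbar=h_0/\mu^2$ and
$\hbar^{1/2}/h=\Lambda^{1/2}$. Then $\xi$ lies in an interval of length
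$O(h_0^{1/2})$, and $k$ takes $O(\Lambda^{1/2})$ values. The variable $\omega$
lies in a set of measure $O(\hbar^{(n-1)/2})$. By (\ref{Tk}) and the
Cauchy--Schwarz inequality,
\[
\|F\|_{L^\infty}\lesssim h^{-\frac{n-1}2}h_0^{-\frac14}\Lambda^{\frac14}
\hbar^{\frac{n-1}4}=h_0^{-\frac14}\Lambda^{\frac n4}.
\]
Together with (\ref{L2}) and (\ref{target}), this settles the case $N_\mu<1$.

\medskip
\noindent{\bf Step 4. Reduction to a surface.}
Suppose now that $N_\mu\geq1$, so that $\hbar=h$. Let
$(\xi_1',\kappa_1',\omega_1)$ be a point of the cube. By (\ref{diffeo}), we can
take as coordinates on the support of $b$
\[
s=\psi(y,\omega_1)\in(0,\pi),\qquad
y'=\partial_\omega\psi(y,\omega_1)\in\R^{n-1}.
\]
Since $|\omega-\omega_1|+|\kappa'-\kappa'_1|\lesssim h^{1/2}$, Taylor's formula
gives
\[
\nu_k\psi(y,\omega)=\nu_ks+h^{-1}\kappa_1'(\omega-\omega_1)\cdot y'
+E(y,k,\omega),
\]
where $E$ has bounded derivatives in $y$. Expand $be^{iE}$ in a Fourier series
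in $(s,y')$ on a fixed large box. The coefficients decay rapidly, uniformly in
$(k,\omega)$, and we absorb them into $G$. It is thus enough to estimate
\[
h^{-\frac{n-1}2}\int e^{i\kappa_1'(\omega-\omega_1)\cdot y'/h}
\,w_\omega(t,x,s)\,d\omega,\qquad
w_\omega=\sum_ke^{i\nu_ks}\,T_k[G(\cdot,k,\omega)] .
\]
Fix $(t,x,s)$. By Plancherel's theorem, the $L^2_{y'}$ norm of this expression
is $O(\|w_\omega\|_{L^2_\omega})$. Its $L^\infty_{y'}$ norm is
$O(h^{-(n-1)/4}\|w_\omega\|_{L^2_\omega})$. We have $h^{-1}\leq\lambda\rho$. By
Minkowski's inequality and (\ref{target}), it only remains to prove that, for
each $\omega$,
\begin{equation}\label{surface}
\|w_\omega\|_{L^q(\R^2\times[0,2\pi])}\lessapprox
\big(h_0^{-1/4}\Lambda^{1/4}\big)^{2\theta}\,
\|G(\cdot,\cdot,\omega)\|_{L^2_\xi\ell^2_k}.
\end{equation}

\medskip
\noindent{\bf Step 5. Decoupling over all the turns.}
The function $|w_\omega|$ is $2\pi$-periodic in $s$, and this remains true if
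we restrict $(\xi,k)$ to any subset. Put $s=N_\mu\tilde s$. Since $N_\mu\geq1$,
the $L^q$ norm of such a function over $s\in[0,2\pi]$ is comparable to its
$L^q(d\tilde s)$ norm over any fixed interval containing $[0,2\pi]$. In the
variables $(t,x',\tilde s)$, the phase of $w_\omega$ is
\[
\frac{\mu^2}{h_0}\big(\tilde\phi(t,x';\xi',\kappa')+\kappa'\tilde s\big).
\]
By (\ref{HJ}), the function in parentheses satisfies (\ref{P1}) and (\ref{P2})
on boxes of unit size, with $m=2$ and $v=(\xi',\kappa')$.

As $q\leq4$, Proposition~\ref{dec} reduces (\ref{surface}) to the case where
$(\xi',\kappa')$ lies in a square of side comparable to $h_0^{1/2}/\mu$. Then
$\xi$ lies in an interval of length $O(h_0^{1/2})$, and $k$ takes
$O(\Lambda^{1/2})$ values. For normalized data, (\ref{Tk}) and orthogonality in
$s$ give
\[
\|w_\omega(t)\|_{L^2(\R\times[0,2\pi])}\lesssim1,\qquad
\|w_\omega\|_{L^\infty}\lesssim h_0^{-1/4}\Lambda^{1/4}.
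\]
This proves (\ref{surface}), and with it Proposition~\ref{model}.\qed

\section{Strichartz estimates on the end}

In this section we prove part (i) of Theorem~\ref{thm1}. We may take $T=1$.
Let $u=e^{-itP}u_0$, where $\|u_0\|_{L^2}=1$ and $u_0$ has spectral support in
$[\lambda_0^2,4\lambda_0^2]$, with $\lambda_0$ large. We fix a small $\eta>0$
and set
\[
\lambda=\lambda_0^{1+\eta},\qquad \mathcal R(r)=\min(r,\lambda),\qquad
\mathcal E(u)=\lambda^2|u|^2+|\nabla u|^2 .
\]
Since $M$ has bounded geometry, the norms $H^j$, $j$ an integer, can be
computed in uniform local charts. In particular
$\|u(t)\|_{H^j}\lesssim\lambda_0^j$.

We first prove a smoothing estimate on the end. It uses a weight which is
constant on the compact part, and so it is insensitive to trapping there.

\begin{lemma}\label{smooth}
For every $r_2>r_0$,
\[
\int_{-1}^2\int_{r\geq r_2}\frac{\mathcal E(u)}{\mathcal R(r)}
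\lesssim\lambda^{1+2\eta}.
\]
\end{lemma}

\begin{proof}
The region $r\geq\lambda$ contributes $O(\lambda)$, by conservation of mass and
energy. Let $R\geq r_2$. Choose a smooth convex function $m_1$ which vanishes
near $(-\infty,r_0/r_2]$, such that $m_1''$ has compact support and is positive
on $[1,2]$. Put $m=Rm_1(r/R)$, extended by zero to $M$. Its Hessian is
\[
\nabla^2m=m''\,dr^2+m'\,\frac{f'}f\,(g-dr^2).
\]
By (\ref{H2}), it is non negative everywhere, and it is at least $cR^{-1}g$ on
the set $R'\leq r\leq R''$, for some $R'/R<1$ and $R''/R>2$ independent of $R$.
Moreover $\nabla m$ and $\Delta^2m$ are uniformly bounded. We integrate in time
the identity
\[
\frac d{dt}\,2\operatorname{Im}\int\bar u\,\nabla m\cdot\nabla u
=4\int\nabla^2m(\nabla u,\nabla\bar u)-\int(\Delta^2m)|u|^2 .
\]
If $\chi$ is a cutoff to this set, equal to one for $R\leq r\leq2R$ and with
bounded gradient, we obtain
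\begin{equation}\label{grad}
\int_{-1}^2\|\chi\nabla u\|_{L^2}^2\,dt\lesssim R\lambda_0 .
\end{equation}
The function $\tilde u=P^{-1}u$ is a solution with the same spectral support
and with norm at most $\lambda_0^{-2}$. Integrating by parts in
$\int\chi^2\bar u\,P\tilde u$, we get
\[
\|\chi u\|_{L^2}^2\lesssim
\|\chi\nabla u\|_{L^2}\|\chi\nabla\tilde u\|_{L^2}
+\|\nabla\tilde u\|_{L^2}^2 .
\]
Applying (\ref{grad}) to $u$ and to $\tilde u$ yields
\begin{equation}\label{mass}
\int_{-1}^2\|\chi u\|_{L^2}^2\,dt\lesssim R/\lambda_0 .
\end{equation}
It remains to sum (\ref{grad}) and (\ref{mass}) over $O(\log\lambda)$ dyadic
values of $R$.
\end{proof}

We shall cover the end by sets on which a short time estimate is available.
Fix an admissible pair. Say that $\Omega\subset M$ is a \emph{block} of size
$\ell\in[1,\lambda]$ and constant $\Gamma$ if the following holds for every
interval $I$ of length $c\ell/\lambda$. For all smooth $v$ compactly supported
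in $I\times\Omega$, and all $L$, the function $G=(i\partial_t-P)v$ satisfies
\begin{equation}\label{block}
\|v\|_{L^pL^q}\leq C\,\Gamma\,\|G\|_{L^1L^2}
+C_L\lambda^{C_0-2L}\|G\|_{L^1H^{2L}} .
\end{equation}
The constants are required to be uniform, and $C_0$ independent of $L$.

\begin{lemma}\label{blocks}
{\rm(a)} Let $1\leq\ell\leq\lambda$. A ball of radius $c\ell$ centered at a
point of the end where $\ell\lesssim\min(r,f(r))$ is a block of size $\ell$
with $\Gamma=1$. The same is true, with $\ell=1$, for small balls in a fixed
compact set.

{\rm(b)} Let $p=q$, $r_*>2r_0$, $R=\mathcal R(r_*)$ and
$1\leq\rho=f(r_*)\leq R$. Then $\{|r-r_*|<R/2\}$ is a block of size $R$ with
$\Gamma=\lambda^\eta(R/\rho)^{(d-2)/(dp)}$.
\end{lemma}

\begin{proof}
(a) Divide the metric by $\ell^2$. In suitable coordinates, it then extends
from the ball to a metric on $\R^d$ which is uniformly elliptic and bounded with
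all its derivatives. Let $\tilde P$ be its non negative Laplacian, let
$h=(\lambda\ell)^{-1}$, and let $\varphi\in C_0^\infty(\R)$ be equal to one on
$[0,1]$. The semiclassical estimate of \cite{BGT}, in the form given in
\cite[Section~5]{BT}, states that
\[
\|e^{-it\tilde P}\varphi(h^2\tilde P)v_0\|_{L^p([0,ch];L^q(\R^d))}
\leq C\|v_0\|_{L^2},
\]
with constants depending only on the bounds on the metric. This estimate is
scale invariant. With Duhamel's formula, it controls the contribution of
$\varphi(h^2\tilde P)G$ by the first term in (\ref{block}). The contribution of
$(1-\varphi(h^2\tilde P))G$ is bounded by the second term, by the spectral
theorem and the Sobolev embedding. Indeed, $h^2\tilde P=\lambda^{-2}P$ on the
support of $G$.

(b) Through (\ref{iso}), $v$ solves the model equation with a source term. We
split the source by means of $\Pi$. On the annulus, $h_0D_x=\lambda^{-1}D_r$
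and $(\lambda\rho)^{-2}\Delta_{\Sp^n}$ are $\lambda^{-1}$ and $\lambda^{-2}$
times differential operators of order one and two with uniformly bounded
coefficients. Hence the part $1-\Pi$ is bounded by the second term in
(\ref{block}). Here we use that $U(t)$ commutes with $H$, and the Sobolev
embedding.

To the part $\Pi$ we apply Proposition~\ref{model}. Going back to $M$
multiplies the constant by $(R/\lambda)^{1/q}(R\rho^n)^{-\theta}$. As
$1/q=d\theta/2$,
\[
(R/\lambda)^{1/q}(R\rho^{d-1})^{-\theta}(\lambda\rho)^{1/q}
=(R/\rho)^{(d-2)\theta/2}=(R/\rho)^{(d-2)/(dp)} .\qedhere
\]
\end{proof}

Let $(\Omega_j)$ be a family of blocks with bounded overlap, of sizes $\ell_j$
and constants $\Gamma_j$. Let $\chi_j\in C_0^\infty(\Omega_j)$ have uniformly
bounded derivatives, with $|\nabla\chi_j|\lesssim\ell_j^{-1}$ and
$|\Delta\chi_j|\lesssim\ell_j^{-2}$. Assume that $\sum\chi_j^2\geq1$ on a set
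$\Omega$. We claim that, up to a negligible term,
\begin{equation}\label{glue}
\|u\|_{L^p([0,1];L^q(\Omega))}^2\lesssim
\sum_j\frac{\Gamma_j^2}{\lambda\ell_j}\int_{-1}^2\int_{\Omega_j}\mathcal E(u).
\end{equation}
To see this, for each $j$ cover $[0,1]$ by intervals $I$ of length
$c\ell_j/\lambda$ with bounded overlap, and let $\beta_I(t)$ be associated
cutoffs. The function $v=\beta_I\chi_ju$ has the source term
\[
G=i\beta_I'\chi_ju-\beta_I[P,\chi_j]u .
\]
By the Cauchy--Schwarz inequality in time,
\[
\|G\|_{L^1L^2}^2\lesssim\frac1{\lambda\ell_j}\int_I\int_{\Omega_j}\mathcal E(u).
\]
Since $p,q\geq2$, the left side of (\ref{glue}) is
$O(\sum_{j,I}\|\beta_I\chi_ju\|^2_{L^pL^q})$, and we apply (\ref{block}) to each
term. The squares of the last terms in (\ref{block}) add up to
$O(\lambda^{C}(\lambda_0/\lambda)^{4L})$, with $C$ independent of $L$. This is
negligible, and (\ref{glue}) follows.

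\begin{proof}[Proof of Theorem~\ref{thm1} (i)]
Cover the part of the end where $r$ is large by annuli $|r-r_j|\leq R_j/4$,
$R_j=\mathcal R(r_j)$, whose doubles have bounded overlap. We may assume that
$\rho_j=f(r_j)\geq1$. The remaining compact part of $\{r\geq r_1\}$ is covered
by blocks of size one contained in $\{r\geq r_2\}$, for some $r_2>r_0$. By the
definition of $a$, and since $R_j\leq r_j$,
\[
N_j:=R_j/\rho_j\lesssim R_j^{1-a+\eta}\leq\lambda^{1-a+\eta}.
\]
By (\ref{glue}) and Lemma~\ref{smooth}, the square of the norm of $u$ in
$L^p([0,1];L^q(r\geq r_1))$ is at most $C\lambda^{2\eta}$ times the supremum,
over the blocks used, of $\Gamma^2\mathcal R(r)/\ell$.

We cover the annuli with $N_j\leq1$ by balls of size $R_j$. For these blocks
the quantity is $O(1)$. For the annuli with $N_j>1$ there are two options. If
$p=q$, we use the annulus itself as a block, and the quantity is
$O(\lambda^{2\eta}N_j^{2(d-2)/(dp)})$. For any admissible pair, we may instead
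use balls of size $\rho_j$, and the quantity is $O(N_j)$. As $\eta$ is
arbitrary, we obtain for every $\varepsilon>0$
\[
\|u\|_{L^p([0,1];L^q(r\geq r_1))}\lesssim
\begin{cases}
\lambda_0^{\sigma(p)+\varepsilon}&\text{if }p=q,\\
\lambda_0^{(1-a)/2+\varepsilon}&\text{for all admissible pairs}.
\end{cases}
\]
Interpolating the first bound with the conservation of the $L^2$ norm gives the
exponent $\sigma(p)+\varepsilon$ for all $p\geq q$. Now interpolate it with the
second bound at $p=2$, or at $p$ close to $2$ when $d=2$. This gives the
exponent $(1-a)(\frac2p-\frac12)+\varepsilon$ for $p<q$. We conclude by summing
over dyadic $\lambda_0$. Bounded frequencies are covered by the Sobolev
embedding.
\end{proof}

\section{Optimality of the loss}

Part (ii) of Theorem~\ref{thm1} follows from the next statement. It suffices to
apply it along a sequence on which $\log f(\lambda)/\log\lambda\to a<1$, or
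along a sequence on which $f(\lambda)/\lambda\to0$.

\begin{proposition}\label{lower}
Let $\lambda$ be large, with $f(\lambda)\leq\lambda$. There exists $u_0$ with
$\|u_0\|_{H^\gamma}\lesssim\lambda^\gamma$ for $0\leq\gamma\leq2$, such that for
all admissible $(p,q)$ and all $t\in[0,t_0]$,
\[
\|e^{-itP}u_0\|_{L^q(\lambda/2\leq r\leq2\lambda)}
\geq c\,\Big(\frac\lambda{f(\lambda)}\Big)^{\frac{d-2}{dp}} .
\]
\end{proposition}

\begin{proof}
We use the model of Section~3 with $r_*=R=\lambda$ and $\rho=f(\lambda)$, so
that the model time is the time on $M$. Let $e_k$ be the $L^2$ normalized
positive multiple of $(y_1+iy_2)^k$ on $\Sp^n\subset\R^{n+1}$. Write
$y_1+iy_2=e^{is}\cos\varrho$, where $\varrho$ is the distance to the equator.
Then
\[
e_k=a_k(\cos\varrho)^ke^{iks},\qquad a_k\approx k^{(n-1)/4}.
\]
Fix a small $c_1>0$. Choose a non zero $\chi\geq0$ in $C_0^\infty((-c_1,c_1))$,
and let $\kappa_*$ be one of the numbers $\kappa_k$ in $[1/4,1/2]$. The set
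$\mathcal K$ of the $k$ with $|\kappa_k-\kappa_*|\leq c_1h_0^{1/2}$ has
cardinality comparable to $\Lambda^{1/2}$. Put
\[
v=\sum_{k\in\mathcal K}T_kg_k,\qquad
g_k=(h_0\Lambda)^{-1/4}\chi(h_0^{-1/2}\xi)\,e_k(y).
\]
Then $\|v(0)\|_{L^2}\approx1$.

By (\ref{ident}), the phase in this sum is $(\phi+\kappa_ks/N)/h_0$, up to a
term independent of $(\xi,k)$. Let $E_t$ be the set where, for some real
determination of $s$,
\[
|\partial_\xi\phi(t,x;0,\kappa_*)|\leq h_0^{1/2},\qquad
\Big|\partial_\kappa\phi(t,x;0,\kappa_*)+\frac sN\Big|\leq h_0^{1/2},\qquad
\varrho\leq(\lambda\rho)^{-1/2}.
\]
The second condition confines $s$ to an interval of length
$2Nh_0^{1/2}=2\Lambda^{-1/2}\leq2$. Hence
\[
|E_t|\approx h_0^{1/2}\Lambda^{-1/2}(\lambda\rho)^{-(n-1)/2}
=(\lambda\rho)^{-d/2}.
\]
On $E_t$, Taylor's formula shows that the phase varies by $O(c_1)$ when
$(\xi,k)$ ranges over the support of the data. In addition $A_k=1+O(t_0)$, and
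$a_k(\cos\varrho)^k\approx(\lambda\rho)^{(n-1)/4}$. If $c_1$ and $t_0$ are small
there is no cancellation, so that on $E_t$
\[
|v|\gtrsim h_0^{-1/4}\Lambda^{1/4}(\lambda\rho)^{(n-1)/4}=(\lambda\rho)^{d/4}.
\]
Thus $\|v(t)\|_{L^2(E_t)}\geq c$.

We have $\partial_\xi\phi=x+O(t_0)$. So $E_t\subset\{|x|<1/4\}$, and by non
stationary phase in $\xi$, $v$ and its derivatives are negligible for
$1/4\leq|x|\leq1/2$. Multiply $v$ by a cutoff supported in $|x|<1/2$ and equal to
one for $|x|\leq1/4$, and transport it to $M$ by (\ref{iso}). We obtain a
function $\tilde u$ such that $(i\partial_t-P)\tilde u$ is negligible in $L^2$.
Let $u_0=\tilde u(0)$. Then $\|u_0\|_{L^2}\lesssim1$ and
$\|Pu_0\|_{L^2}\lesssim\lambda^2$, and $e^{-itP}u_0-\tilde u(t)$ is negligible in
$L^2$. Therefore $e^{-itP}u_0$ has $L^2$ norm at least $c$ on a set of volume
comparable to
\[
\lambda\rho^{d-1}(\lambda\rho)^{-d/2}=(\lambda/\rho)^{-(d-2)/2}.
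\]
H\"older's inequality and the relation $\frac12-\frac1q=\frac2{dp}$ complete the
proof.
\end{proof}

\section{The non trapping case}

The negative statements in Theorem~\ref{thm2} follow from those of
Theorem~\ref{thm1}. For the positive ones, it remains to estimate $u$ on a
compact set. We keep the notation of Section~4, and we propagate the smoothing
estimate from the end into the interior, by the escape function method of Doi
\cite{Doi}.

\begin{proposition}\label{inside}
If $M$ is non trapping and $\chi\in C_0^\infty(M;\R)$, then
\[
\int_{-1}^2\int_M\chi^2\,\mathcal E(u)\lesssim\lambda^{1+\eta}.
\]
\end{proposition}

\begin{proof}
Choose $r_2>r_0$ such that $\supp\chi\subset\{r\leq r_2\}$. Along a unit speed
geodesic in the end, $\ddot r=(f'/f)(1-\dot r^2)\geq0$. By assumption, every
geodesic reaches a point where $r>r_2$ and $\dot r>0$. It never comes back to
$\supp\chi$ afterwards, and this condition is open with respect to the initial
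data. Consequently
\[
b(\zeta)=-\int_0^\infty\chi^2(\gamma_\zeta(s))\,ds
\]
is a smooth function on $S^*M$, where $\gamma_\zeta$ is the geodesic issued from
$\zeta$. It satisfies $Xb=\chi^2$, where $X$ is the geodesic vector field.

Let $\chi_1\in C_0^\infty(M)$ be equal to one on $\{r\leq r_2\}$. Let
$\chi_2\in C_0^\infty(\{r>r_0\})$ be equal to one on $\supp d\chi_1$. Let $B$ be
a symmetric pseudodifferential operator of order one, with compactly supported
kernel and principal symbol $\chi_1b\,|\xi|$. The principal symbol of $i[P,B]$
is
\[
2|\xi|^2(\chi^2+b\,X\chi_1)\geq2|\xi|^2(\chi^2-C\chi_2^2).
\]
The sharp G{\aa}rding inequality gives
\[
\frac d{dt}\langle Bu,u\rangle\geq
2\|\chi\nabla u\|_{L^2}^2-C\|\chi_2\nabla u\|_{L^2}^2-C\|u\|_{H^{1/2}}^2 .
\]
Both $\langle Bu,u\rangle$ and $\|u\|^2_{H^{1/2}}$ are $O(\lambda_0)$, and the
term with $\chi_2$ is controlled by (\ref{grad}). Hence
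$\int_{-1}^2\|\chi\nabla u\|^2_{L^2}dt\lesssim\lambda_0$. The argument leading to
(\ref{mass}) then gives
$\int_{-1}^2\|\chi u\|_{L^2}^2dt\lesssim\lambda_0^{-1}$, and the result follows.
\end{proof}

We cover $\{r\leq r_1\}$ by finitely many blocks of size one, as in
Lemma~\ref{blocks}(a). By (\ref{glue}) and Proposition~\ref{inside}, for every
admissible pair,
\[
\|u\|_{L^p([0,1];L^q(r\leq r_1))}\lesssim\lambda^{\eta}.
\]
After summation over dyadic $\lambda_0$, the compact part thus satisfies the
Strichartz estimates for every $\gamma>0$. Together with Theorem~\ref{thm1},
this proves Theorem~\ref{thm2}.

\end{document}
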